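\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\hsig}{\hat\sigma}
\newcommand{\spec}{\hat\sigma_{\mathrm{Spec}}}
\newcommand{\Cs}{C_{\mathrm{Spec}}}
\newcommand{\Cb}{C_{\mathrm{Best}}}
\DeclareMathOperator{\ran}{range}
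\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Poi}{Poi}

\title{Spectral recovery of censored block models:\\ exact error and exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a censored block model, each pair of vertices is revealed with probability $t\log n/n$, and the status of a revealed pair depends on the communities of its endpoints. For two symmetric communities, Dhara, Gaudio, Mossel and Sandon proved that the signs of one eigenvector recover the communities whenever $t$ exceeds the information-theoretic threshold $t_c$. They also showed that the error is within a factor $n^{o(1)}$ of that of a genie-aided estimator. We prove that the ratio of the two errors converges to an explicit constant $\kappa>1$, and we determine the critical window. The spectral algorithm achieves exact recovery whenever any estimator does, including at $t=t_c$. Inside the window, its success probability is asymptotically the $\kappa$-th power of the optimal one.

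We then allow any number of communities and edge labels, with no assumption on eigenvalues, and compute the exact threshold of the spectral embedding built from any family of encoding matrices. When this threshold equals $t_c$, a spectral algorithm is optimal up to a constant factor, and no fixed choice of its weights makes that factor tend to one. There are three-community censored models in which the threshold exceeds $t_c$ for every family. We also disprove the conjecture that $L$ labels generically require $L$ matrices.
\end{abstract}

\section{Introduction}

Community detection asks for the hidden types of the vertices of a network. Its standard testing ground is the stochastic block model (SBM). When degrees are logarithmic, exact recovery in the SBM has a sharp threshold \cite{ABH16,MNS16,AS15}. For two symmetric communities, Abbe, Fan, Wang and Zhong \cite{AFWZ20} showed that the signs of a single eigenvector reach this threshold, with no clean-up step.

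In the \emph{censored} stochastic block model (CSBM), a pair of vertices is present, absent or censored. The model was first studied by likelihood and semidefinite methods \cite{ABBS14,HWX16}, and it is a special case of the labeled SBM, whose threshold was found by Yun and Proutiere \cite{YP16}. Dhara, Gaudio, Mossel and Sandon \cite{DGMS22} proved that the top eigenvector of a signed adjacency matrix achieves exact recovery in the symmetric CSBM for every fixed $t>t_c$. They bounded its error by $n^{o(1)}$ times the error of a genie who knows all the other labels, plus $O(n^{-3})$.

Later work went in two directions. The first widens the model. Two matrices reach the threshold in the two-community CSBM, and also for $k$ communities if a parameter matrix has $k$ distinct nonzero eigenvalues \cite{DGMS24}. Gaudio and Liu \cite{GL24} extended this to $L$ labels, using $L$ matrices and a similar eigenvalue condition. Both papers predict that $L$ matrices are needed. The second direction refines the error in the ordinary SBM. Zhang \cite{Zha23} found the error exponent of spectral $k$-means. Very recently, Zhou \cite{Zho26} came within a constant factor of the genie by using eigenpairs and degrees, for nonsingular connectivity matrices. That result allows sparser graphs and unknown parameters, which we do not treat. It does not identify the constant, or decide whether the ratio tends to one. These results lead to the following question.

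\medskip
\noindent{\bf Question:} For which censored block models, and to what precision, are spectral algorithms optimal?
\medskip

\noindent We show that:
\begin{itemize}
\item[$\rhd$] in the symmetric CSBM, the algorithm of \cite{DGMS22} loses exactly an explicit factor $\kappa>1$, and its number of errors in the critical window is asymptotically Poisson;
\item[$\rhd$] for all parameters and every family of encodings, the spectral embedding has an explicit threshold, which equals $t_c$ in many cases not covered before, but not always;
\item[$\rhd$] when the two thresholds agree, a spectral algorithm loses only a constant factor, and some loss remains however its weights are chosen.
\end{itemize}

\section{Model and main results}

\subsection{Model description.}

\begin{definition}[Labeled model]
Fix $k\ge2$, $L\ge1$, a positive probability vector $\pi\in\R^k$, and symmetric matrices $Q^1,\dots,Q^L\in(0,\infty)^{k\times k}$. The communities $\sigma_1,\dots,\sigma_n$ are independent with law $\pi$. Given $\sigma$, the pairs of distinct vertices receive independent labels $\ell_{uv}\in\{0,\dots,L\}$, with
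\[
\PR(\ell_{uv}=\ell)=\alpha\,Q^\ell_{\sigma_u\sigma_v}\quad(\ell\ge1),\qquad \alpha=\beta/n,\qquad \beta=t\log n .
\]
A pair with label $0$ is \emph{censored}, and the other pairs are \emph{revealed}. The parameter $t$ may depend on $n$, but stays in a compact subset of $(0,\infty)$.
\end{definition}

The CSBM is the case $L=2$, $Q^1=P$, $Q^2=\one\one^\top-P$. It is \emph{symmetric} if $k=2$, $\pi$ is uniform, $P_{11}=P_{22}=p$ and $P_{12}=q\ne p$. The ordinary SBM is the case $L=1$. Let $V_i$ be the $i$-th community. Define $\theta_i\in\R^{k\times L}$ by $\theta_i(m,\ell)=\pi_mQ^\ell_{im}$. We assume that the $\theta_i$ are distinct and that the parameters are known.

\medskip
\noindent{\bf Objective.} We observe the labeled graph $G$. An estimator $\hsig$ achieves \emph{exact recovery} if, with probability $1-o(1)$, it equals $\sigma$ up to a renaming of the communities. Let $\err(\hsig)$ be the expected fraction of misclassified vertices under the best renaming. Our benchmark is the error probability $e_n$ of the \emph{genie}, who outputs the most likely value of $\sigma_v$ given $G$ and $\sigma_{-v}=(\sigma_u)_{u\ne v}$.

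\subsection{The exact error in the symmetric case.}

In the symmetric CSBM, put $a=(p,1-p)$, $b=(q,1-q)$ and $y_\ell=\log(a_\ell/b_\ell)$. Let $A$ have entries $y_1$, $y_2$ and $0$ on present, absent and censored pairs, and let $\spec$ be the sign vector of its top eigenvector. This is the estimator of \cite{DGMS22}, and $1/t_c=\frac12\sum_\ell(\sqrt{a_\ell}-\sqrt{b_\ell})^2$. Define
\[
\mu=\tfrac12\sum_\ell(a_\ell-b_\ell)y_\ell,\qquad
\nu=\tfrac12\sum_\ell(a_\ell+b_\ell)y_\ell^2,\qquad
\gamma=\sum_\ell\sqrt{a_\ell b_\ell}\,y_\ell^2,\qquad
s^2=\frac{\nu\gamma}{\mu^2}.
\]
If the $y_\ell$ generate a discrete group $h\mathbb Z$ with $h>0$, let $H$ be $h$ times counting measure on that group. Otherwise let $H$ be Lebesgue measure. With $\Phi$ the standard normal distribution function, set
\[
\Cs=\int e^{x/2}\Phi(-x/s)\,H(dx),\qquad
\Cb=\int e^{x/2}\big(\one_{x<0}+\tfrac12\one_{x=0}\big)H(dx),\qquad
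m_n=\frac{n^{1-t/t_c}}{\sqrt{2\pi\gamma t\log n}} .
\]

\begin{theorem}\label{thm:sym}
The following hold in the symmetric CSBM.
\begin{enumerate}[label=(\alph*)]
\item We have $n\,\err(\spec)=(\Cs+o(1))m_n$ and $ne_n=(\Cb+o(1))m_n$. The ratio $\kappa=\Cs/\Cb$ is strictly greater than $1$. If $y_1/y_2$ is irrational, then $\kappa=e^{s^2/8}$.
\item Suppose that $m_n\to m\in(0,\infty)$. The number of errors of $\spec$ converges in law to a Poisson variable of mean $\Cs m$. The largest probability with which any estimator recovers the communities converges to $e^{-\Cb m}$.
\item The estimator $\spec$ achieves exact recovery if and only if some estimator does, and this happens if and only if $m_n\to0$.
\end{enumerate}
\end{theorem}

The window in (b) is
\[
t=t_c\Big(1-\frac{\frac12\log\log n-x}{\log n}\Big),\qquad m=\frac{e^{-x}}{\sqrt{2\pi\gamma t_c}} .
\]
It lies below $t_c$, so $\spec$ succeeds at $t=t_c$. The loss comes from the neighbors of a vertex. Their eigenvector entries have relative fluctuations of order $(\log n)^{-1/2}$, and these add a Gaussian of variance $s^2$ to the log-likelihood ratio of the vertex. As $p\to q$, we have $s^2\to4$ and $\kappa\to\sqrt e$.

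\subsection{The exact threshold in general.}

\begin{definition}[Spectral embedding]
An \emph{encoding} is a vector $y\in\R^L$. The matrix $A_y$ has entries $y_{\ell_{uv}}$, with zeros on censored pairs and on the diagonal. Put $Q_y=\sum_\ell y_\ell Q^\ell$. The \emph{outliers} of $A_y$ are its $\operatorname{rank}(Q_y)$ eigenpairs of largest absolute eigenvalue. Let $\Pi_y$ be the projector onto their span, and let $\hat A_y=A_y\Pi_y$. For a fixed finite family $\cY$ of encodings, the vector $X_v$ lists the $v$-th entries of the unit outlier eigenvectors of all the $A_y$, $y\in\cY$, multiplied by $\sqrt n$.
\end{definition}

Scalar functions and products act entrywise on $\R^{k\times L}$, and $|\theta|$ is the sum of the entries of $\theta$. Define
\begin{gather*}
W=\spn\{zy^\top:\ y\in\cY,\ z\in\ran Q_y\}\subset\R^{k\times L},\\
J_{ij}(\xi,w)=(1-\xi)\ip{\theta_i}{1-e^{-\xi w}}+\xi\ip{\theta_j}{1-e^{(1-\xi)w}},\\
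\Delta_W(i,j)=\sup_{\xi\in(0,1),\ w\in W}J_{ij}(\xi,w),\qquad
t_\cY=\Big(\min_{i\ne j}\Delta_W(i,j)\Big)^{-1}\in(0,\infty].
\end{gather*}
Replacing $W$ by all of $\R^{k\times L}$ gives the Chernoff--Hellinger divergence $\Delta_+(i,j)$ of \cite{AS15} and the information-theoretic threshold $t_c$. A pair is \emph{critical} if $\Delta_+(i,j)=1/t_c$. We will see that $\Delta_W(i,j)\le\Delta_+(i,j)$, with equality exactly when $\log(\theta_i/\theta_j)\in W$.

\begin{definition}[The estimator $\hsig_\cY$]\label{def:alg}
Suppose that $t_\cY<\infty$.
\begin{enumerate}
\item Cluster the points $X_v$ by a constant-factor approximation to $k$-means, such as \cite{KMN04}. Name the clusters so as to minimize the Euclidean distance between $(\pi,Q^1,\dots,Q^L)$ and its empirical version, breaking ties uniformly. Call the result $\tilde\sigma$.
\item For $i<j$, take a maximizer $(\xi,w_{ij})$ in the definition of $\Delta_W(i,j)$. Write $w_{ij}=\sum_yz_yy^\top$ with $z_y\in\ran Q_y$, and put
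\[
c_{ij}=\ip{w_{ij}}{\theta_ie^{-\xi w_{ij}}},\qquad R_{ij}=\sum_{y\in\cY}\hat A_y\,(z_y\circ\tilde\sigma).
\]
Vertex $v$ prefers $i$ to $j$ if $R_{ij}(v)>\beta c_{ij}$, and prefers $j$ to $i$ otherwise.
\item Give $v$ the community that it prefers to all others, or a uniformly random one if there is none.
\end{enumerate}
\end{definition}

Each $R_{ij}$ is a linear combination of outlier eigenvectors. Once these are computed, the graph is used only to choose among $k!$ namings, much as it is used to choose signs in \cite{DGMS24,GL24}. Applying a likelihood test to a low-rank reconstruction after $k$-means is also the design of \cite{Zho26}.

\begin{theorem}\label{thm:gen}
The following hold for every labeled model and every family $\cY$.
\begin{enumerate}[label=(\alph*)]
\item We have $e_n=\Theta(n^{-t/t_c}/\sqrt{\log n})$. If some estimator achieves exact recovery, then $ne_n\to0$.
\item If $t_\cY<\infty$, then $\err(\hsig_\cY)=O(n^{-t/t_\cY}/\sqrt{\log n})$. If $\liminf t>t_\cY$, then there is $\ve>0$ such that, with probability $1-o(1)$, $\|X_u-X_v\|\ge\ve$ whenever $\sigma_u\ne\sigma_v$.
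\item If $\limsup t<t_\cY$, then there are $i\ne j$ such that $\min_{u\in V_i,\,v\in V_j}\|X_u-X_v\|\to0$ in probability. If moreover $\cY$ is linearly independent, then the convex hulls of $\{X_u\}_{u\in V_i}$ and $\{X_v\}_{v\in V_j}$ intersect with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Part (a) is in the spirit of known results for the ordinary SBM \cite{MNS16,ZL20}. If $t_\cY=t_c$, then (a) and (b) show that $\err(\hsig_\cY)=O(e_n)$, and that $\hsig_\cY$ achieves exact recovery whenever any estimator does. If $t_c<t<t_\cY$, then exact recovery is possible \cite{YP16}, but no rule separates the embedded communities with a margin. For linearly independent encodings, every rule with convex decision regions then fails, even if the regions depend on $G$. This includes $k$-means and all thresholded linear combinations of the outlier eigenvectors.

\begin{corollary}\label{cor:csbm}
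In the CSBM with any $k$, $\pi$ and $P$, let $t_{\rm Spec}=\inf_\cY t_\cY$.
\begin{enumerate}[label=(\alph*)]
\item Two encodings $(1,-x)$ and $(1,-x')$ attain $t_{\rm Spec}$, for any distinct $x,x'$ outside a set of at most two numbers. For them, $W$ consists of all matrices whose columns lie in $\ran P+\spn(\one)$.
\item If the rows of $P$ are affinely independent, then $t_{\rm Spec}=t_c$.
\item If $k=3$ and $P=\frac12\one\one^\top+\ve ff^\top$, where $f=(1,-1,0)^\top$ and $0<\ve<\frac12$, then $t_{\rm Spec}>t_c$ for every $\pi$.
\end{enumerate}
\end{corollary}

Part (b) allows repeated eigenvalues. It therefore covers the planted partition with $k\ge3$ equal communities, which \cite{DGMS24,GL24} exclude. Part (c) shows that some condition is needed. The next result disproves the conjecture of \cite[Section 5]{GL24} that $L$ matrices are necessary for almost all parameters.

\begin{corollary}\label{cor:number}
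If some $Q_y$ is nonsingular, then $t_\cY=t_c$ for a family of at most $\min\{L,k(k+1)/2\}$ encodings. If $k=2$, then two encodings suffice for every $L\ge2$ and almost all parameters. This remains true under the normalization $\sum_\ell Q^\ell=\one\one^\top$ of \cite{GL24}.
\end{corollary}

Finally, the loss found in Theorem~\ref{thm:sym} occurs in every model, and retuning the weights does not remove it.

\begin{theorem}\label{thm:loss}
Let $t_\cY<\infty$. In Step 2 of Definition~\ref{def:alg}, use for each pair any fixed vectors $z_y\in\ran Q_y$ and any deterministic threshold $(c_{ij}+o(1))\beta$, subject only to $\ip{w_{ij}}{\theta_i}>c_{ij}>\ip{w_{ij}}{\theta_j}$. Then there is $c>0$, depending on these choices, such that the resulting estimator satisfies $\err(\hsig)\ge(1+c)e_n$ for all large $n$.
\end{theorem}

The estimator $\hsig_\cY$ itself meets this condition. Our negative results concern the outlier eigenvectors defined above. We make no claim about bulk eigenvectors or other matrices, and we compute the exact constant only in the symmetric case.

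\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:imp} proves Theorem~\ref{thm:gen}(a). Section~\ref{sec:entry} develops the eigenvector estimates and proves Theorem~\ref{thm:gen}(b) and the corollaries. Theorem~\ref{thm:sym} is proved in Section~\ref{sec:sym}. Section~\ref{sec:fail} proves Theorems~\ref{thm:gen}(c) and~\ref{thm:loss}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $f\lesssim g$ for $f=O(g)$ and $f\asymp g$ for $f=\Theta(g)$. A bound holds \emph{with overwhelming probability} (w.o.p.) if, for each fixed $K$, it holds with probability at least $1-n^{-K}$ for large $n$. Implied constants may depend on $K$. W.o.p.\ we have $||V_i|-\pi_in|\le n^{2/3}$ for all $i$, and we condition on such a $\sigma$ except when discussing posteriors. We identify $z\in\R^k$ with the \emph{block vector} $z\circ\sigma\in\R^n$. The \emph{degree profile} $D(v)\in\R^{k\times L}$ has entries $D(v)(m,\ell)=|\{u\in V_m:\ell_{uv}=\ell\}|$, so that $(A_yz)_v=\ip{zy^\top}{D(v)}$.

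Let $A_y^\star$ have entries $\alpha(Q_y)_{\sigma_u\sigma_v}$. W.o.p., for all block vectors $z,z'$ with bounded entries,
\begin{equation}\label{eq:basic}
\max_v|D(v)|\lesssim\log n,\qquad \|A_y-A^\star_y\|\lesssim\sqrt{\log n},\qquad |\ip{z}{(A_y-A_y^\star)z'}|\lesssim n^{2/3}.
\end{equation}
The first and last bounds follow from Bernstein's inequality. The second follows by applying \cite[Theorem 5.2]{LR15} to each label. That theorem states that if a graph has independent edges of probability at most $d/n$, where $d\ge c_0\log n$, then its adjacency matrix is within $C(K,c_0)\sqrt d$ of its mean in spectral norm, with probability at least $1-n^{-K}$.

Write $\Poi(\lambda;d)$ for the product of the Poisson probabilities with means $\lambda(m,\ell)$ at the values $d(m,\ell)$. For $v\in V_i$ and $|d|\lesssim\log n$, the multinomial formula gives
\begin{equation}\label{eq:poi}
\PR(D(v)=d)=(1+o(1))\Poi(\beta\theta_i;d).
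\end{equation}
This is unchanged if we ignore the pairs joining $v$ to a fixed set of $n^{1-\ve}$ vertices. Following \cite{DGMS24}, we use the rate function
\[
\eta_i(x)=\ip{x}{\log(x/\theta_i)}-|x|+|\theta_i|.
\]
By Stirling's formula, \eqref{eq:poi} equals $n^{-t\eta_i(x)+o(1)}$ when $d=\beta x+O(1)$ and $x$ is fixed with positive entries.

\begin{lemma}\label{lem:test}
If $\theta_i-\theta_j\perp W$, then $\Delta_W(i,j)=0$. Otherwise $\Delta=\Delta_W(i,j)$ is positive and is attained at some $(\xi,w)$ with $w\neq 0$. In that case $x=\theta_ie^{-\xi w}$, $x'=\theta_je^{(1-\xi)w}$ and $c=\ip wx$ satisfy $x-x'\perp W$ and
\begin{equation}\label{eq:test}
\eta_i(x)=|\theta_i|-|x|-\xi c=\Delta,\qquad \eta_j(x')=|\theta_j|-|x'|+(1-\xi)c=\Delta .
\end{equation}
Moreover $\Delta_W(i,j)\le\Delta_+(i,j)$, with equality if and only if $\log(\theta_i/\theta_j)\in W$.
\end{lemma}

\begin{proof}
For fixed $\xi$, the function $J_{ij}$ is strictly concave in $w$. It vanishes at $0$, tends to $-\infty$ at infinity, and has gradient $\xi(1-\xi)(x-x')$. This shows when $\Delta_W$ is zero. The unique maximizer over $\R^{k\times L}$ is $\log(\theta_i/\theta_j)$, and the maximum value $|(1-\xi)\theta_i+\xi\theta_j-\theta_i^{1-\xi}\theta_j^\xi|$ tends to $0$ as $\xi\to0$ or $1$. Hence a positive supremum is attained, and the last claim follows.

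At a maximizer, stationarity in $w$ gives $x-x'\perp W$, so $\ip w{x'}=c$. This gives the expressions for $\eta_i(x)$ and $\eta_j(x')$. Direct computation gives $\partial_\xi J_{ij}=\eta_j(x')-\eta_i(x)$ and $J_{ij}=(1-\xi)\eta_i(x)+\xi\eta_j(x')$. Stationarity in $\xi$ now proves \eqref{eq:test}.
\end{proof}

Call an array $(\delta_u(\ell))$ \emph{admissible} if, for all $m$ and $\ell$,
\[
\max_u|\delta_u(\ell)|\lesssim1,\qquad \alpha\Big|\sum_{u\in V_m}\delta_u(\ell)\Big|\lesssim1,\qquad \alpha\sum_u\delta_u(\ell)^2\lesssim1 .
\]

\begin{lemma}\label{lem:laplace}
Fix $w\in\R^{k\times L}$. Let $\delta$ be deterministic and admissible, let $v\in V_i$, and put
\[
T=\sum_{u:\,\ell_{uv}\ne0}\big(w(\sigma_u,\ell_{uv})+\delta_u(\ell_{uv})\big).
\]
Uniformly for bounded $\zeta\in\mathbb C$, we have $\E e^{-\zeta T}=\exp\big(\beta\ip{\theta_i}{e^{-\zeta w}-1}+r(\zeta)\big)$, where
\begin{equation}\label{eq:rem}
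r(\zeta)=\alpha\sum_{u,\ell}Q^\ell_{i\sigma_u}e^{-\zeta w(\sigma_u,\ell)}\Big(-\zeta\delta_u(\ell)+\tfrac12\zeta^2\delta_u(\ell)^2+O(|\delta_u(\ell)|^3)\Big)+o(1)=O(1).
\end{equation}
If $w=0$, then $T=o(\log n)$ w.o.p. If $w\ne0$ and $\xi>0$ is fixed, then uniformly in $x\in\R$,
\begin{equation}\label{eq:tail}
\PR(T\le x)\lesssim(\log n)^{-1/2}\exp\big(\xi x+\beta\ip{\theta_i}{e^{-\xi w}-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
By independence, $\E e^{-\zeta T}$ is a product over $u\ne v$ of factors
\[
1+\alpha\sum_\ell Q^\ell_{i\sigma_u}\big(e^{-\zeta(w(\sigma_u,\ell)+\delta_u(\ell))}-1\big).
\]
Take logarithms, at a total cost $O(n\alpha^2)$, and expand in $\delta$. Since $\alpha|V_m|=\beta\pi_m+o(1)$, this gives \eqref{eq:rem}. For $w=0$, Markov's inequality gives $\PR(|T|>\ve\log n)\lesssim n^{-\ve\zeta}$ for every fixed $\zeta>0$.

Let $w\ne0$. There are $c,\tau_0>0$ such that, for $|\tau|\le\tau_0$,
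\[
|\E e^{-(\xi+\ii\tau)T}|\lesssim\exp\big(\beta\ip{\theta_i}{e^{-\xi w}-1}-c\beta\tau^2\big).
\]
Esseen's inequality \cite[Chapter III]{Pet75} bounds the mass that a finite positive measure gives to any unit interval by $C(\tau_0)$ times the integral over $[-\tau_0,\tau_0]$ of the modulus of its Fourier transform. Apply it to $e^{-\xi x}\PR(T\in dx)$ and sum over unit intervals to get \eqref{eq:tail}.
\end{proof}

\begin{lemma}\label{lem:mom}
Fix $B\in\R^{k\times L}$ and put $F_u=\ip B{D(u)-\beta\theta_{\sigma_u}}$. W.o.p., every $\delta\in\R^n$ with $\|\delta\|_\infty\lesssim1$ and $\|\delta-F/\beta\|\lesssim\sqrt n/\log n$ satisfies
\[
\alpha\sum_{u\in V_m}\delta_u^2=\pi_m\ip{\theta_m}{B^2}+o(1)\quad\text{for all }m,\qquad \alpha\sum_u|\delta_u|^3=o(1).
\]
\end{lemma}

\begin{proof}
For $u\in V_m$ we have $\E F_u^2=\beta\ip{\theta_m}{B^2}+o(1)$ and $\E F_u^4\lesssim\beta^2$. Truncating $F_u$ at $\log^2n$ has no effect w.o.p., and changes these moments by $o(1)$.

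Finner's inequality \cite{Fin92} states that $\E\prod f_u\le\prod(\E f_u^2)^{1/2}$ if the $f_u\ge0$ are functions of independent variables and each variable enters at most two of them. Each label enters only two of the $F_u$. Combining Finner's inequality with Hoeffding's lemma shows that the truncated sums $\sum_{V_m}F_u^2$ and $\sum|F_u|^3$ are within $n^{2/3}$ of their means w.o.p. This proves the claim for $\delta=F/\beta$.

In general, $\rho=\delta-F/\beta$ has bounded entries by \eqref{eq:basic}. Thus $\alpha\sum|\rho_u|^3\lesssim\alpha\|\rho\|^2=o(1)$, and the triangle inequality completes the proof.
\end{proof}

\section{Impossibility of exact recovery}\label{sec:imp}

We count the degree profiles on which the genie errs, and then show that a single such profile is an obstacle for every estimator. If $|D(v)|\lesssim\log n$, Bayes' rule gives
\begin{equation}\label{eq:odds}
\log\frac{\PR(\sigma_v=i\mid G,\sigma_{-v})}{\PR(\sigma_v=j\mid G,\sigma_{-v})}=\Gamma_{ij}(D(v))+\log\frac{\pi_i}{\pi_j}+o(1),
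\end{equation}
where $\Gamma_{ij}(d)=\ip{\log(\theta_i/\theta_j)}d-\beta(|\theta_i|-|\theta_j|)$.

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
Apply Lemma~\ref{lem:test} with $W=\R^{k\times L}$. Then $w=\log(\theta_i/\theta_j)$, the points $x$ and $x'$ both equal $x^\star=\theta_i^{1-\xi}\theta_j^\xi$, and $c=|\theta_i|-|\theta_j|$. By \eqref{eq:test} and \eqref{eq:tail}, for $v\in V_i$ and fixed $C$,
\begin{equation}\label{eq:genieup}
\PR\big(\Gamma_{ij}(D(v))\le C\big)\lesssim n^{-t\Delta_+(i,j)}/\sqrt{\log n}.
\end{equation}
Summing over pairs gives the upper bound on $e_n$.

Now let $i<j$ be a critical pair, and put $C_0=1+|\log(\pi_i/\pi_j)|$. For a large constant $C_1$, let $\cD$ be the set of profiles $d$ with
\[
\|d-\beta x^\star\|_\infty\le C_1\sqrt\beta,\qquad -C_0-\|w\|_\infty\le\Gamma_{ij}(d)\le-C_0 .
\]
Choose a coordinate at which $w\ne0$. We may pick the other coordinates of $d$ freely within $\sqrt\beta$ of $\beta x^\star$ and then adjust the chosen one, so $|\cD|\gtrsim\beta^{(kL-1)/2}$. By \eqref{eq:test},
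\begin{equation}\label{eq:tilt}
\Poi(\beta\theta_i;d)=n^{-t/t_c}e^{\xi\Gamma_{ij}(d)}\Poi(\beta x^\star;d)\asymp n^{-t/t_c}\beta^{-kL/2}
\end{equation}
whenever $d=\beta x^\star+O(\sqrt\beta)$ and $\Gamma_{ij}(d)=O(1)$. The genie prefers $j$ to $i$ on $\cD$, so \eqref{eq:poi} gives the lower bound on $e_n$.

Let $N$ count the vertices $v\in V_i$ with $D(v)\in\cD$, so that $\E N\asymp ne_n$. Ignoring the pair $\{u,v\}$ makes $D(u)$ and $D(v)$ independent and changes $\Gamma_{ij}$ by $O(1)$. Hence \eqref{eq:genieup} gives $\E N(N-1)\lesssim(\E N)^2$. If $ne_n\not\to0$, the second moment method shows that $\PR(N>0)\not\to0$.

An estimator succeeds when $\sigma$ belongs to a list of at most $k!$ labelings, all describing one partition. If $\sigma$ is in the list and $N>0$, then changing one label produces a labeling outside the list with larger posterior probability. So the posterior probability of $\sigma$ is at most the conditional probability of failure. It follows that $\PR(N>0)\le(k!+1)\PR(\text{failure})+o(1)$, and exact recovery is impossible.
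\end{proof}

\section{Analysis of the spectral algorithm}\label{sec:entry}

The entrywise bound of \cite{AFWZ20} approximates a score to within $o(\log n)$. We need an error of $O(1)$. We use the leave-one-out method, as in \cite{AFWZ20,Zha23,Zho26}, but we keep the leave-out eigenvectors as weights and evaluate their effect through Lemma~\ref{lem:laplace}.

\subsection{Eigenvector approximation.}

Fix an encoding and drop its subscript. Write $A_v$ for the $v$-th row of $A$ and $\mathbf e_u$ for a coordinate vector. Let $S$ be a set of boundedly many vertices, possibly empty. Obtain $A'$ from $A$ by setting the rows and columns in $S$ to zero, and put $E'=A'-A^\star$. The last two bounds in \eqref{eq:basic} also hold for $E'$. For a fixed block vector $z$, w.o.p.
\begin{equation}\label{eq:EF}
\Big\|E'z-\big(\ip{zy^\top}{D(u)-\beta\theta_{\sigma_u}}\big)_u\Big\|\lesssim n^{1/6}\log n ,
\end{equation}
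because the difference comes only from $S$ and from the fluctuations of the $|V_m|$.

The range of $A^\star$ consists of the block vectors from $\ran Q_y$. Let $\Pi^\star$ be the projector onto it, so that $\|\Pi^\star\mathbf e_u\|\lesssim n^{-1/2}$. The nonzero eigenvalues of $A^\star$ have modulus of order $\log n$. By Weyl's inequality, w.o.p.\ so do the outlier eigenvalues of $A'$, while its other eigenvalues are $O(\sqrt{\log n})$. Let $\Pi'$ be the outlier projector of $A'$. The Davis--Kahan theorem gives
\begin{equation}\label{eq:DK}
\|\Pi'-\Pi^\star\|_F\lesssim(\log n)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:out}
W.o.p., every outlier eigenpair $(\lambda,\phi)$ of $A$ and every $v\in S$ satisfy
\[
\|(I-\Pi')\phi\|\lesssim\|\phi_S\|,\qquad \lambda\phi_v=\ip{A_v}{\Pi'\phi}+O(\|\phi_S\|),
\]
where $\phi_S$ is the restriction of $\phi$ to $S$. We may replace $\Pi'$ by the projector onto one outlier eigenvector of $A'$ if all other eigenvalues of $A'$ are at distance $\gtrsim\log n$ from $\lambda$.
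\end{lemma}

\begin{proof}
The rows of $A\phi=\lambda\phi$ outside $S$ say that $(\lambda-A')\phi_{S^c}=(A\phi_S)_{S^c}$. Rows of $A$ have norm $O(\sqrt{\log n})$, and the inverse of $\lambda-A'$ on $\ker\Pi'$ has norm $O(1/\log n)$. Hence $\rho=(I-\Pi')\phi_{S^c}$ satisfies $\|\rho\|\lesssim\|\phi_S\|/\sqrt{\log n}$. Since $\Pi'\phi_S=0$, we have $\phi=\Pi'\phi+\phi_S+\rho$. This proves the first bound. Taking the inner product with $A_v$ proves the second.
\end{proof}

\begin{lemma}\label{lem:inf}
W.o.p., $\max_u\|\Pi'\mathbf e_u\|\lesssim n^{-1/2}$ and $\|\Pi-\Pi'\|\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $M=\max_u\|\Pi\mathbf e_u\|$. The two projectors have equal rank, so Lemma~\ref{lem:out} gives $\|\Pi-\Pi'\|=\|(I-\Pi')\Pi\|\lesssim M$. Thus $\max_u\|\Pi'\mathbf e_u\|\lesssim M$, and it suffices to bound $M$.

Take $S=\{v\}$. By \eqref{eq:DK}, only $O(n/\log n)$ vertices $u$ have $\|(\Pi'-\Pi^\star)\mathbf e_u\|>n^{-1/2}$. This set is independent of the labels at $v$. By a binomial tail bound, w.o.p.\ at most $\log n/\sqrt{\log\log n}$ of its members form revealed pairs with $v$. For a unit outlier eigenvector $\phi$, Lemma~\ref{lem:out} now gives
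\[
|\phi_v|\log n\lesssim\sum_u|A_{vu}|\,\|\Pi'\mathbf e_u\|\lesssim\frac{\log n}{\sqrt n}+\frac{M\log n}{\sqrt{\log\log n}} .
\]
Maximizing over $v$ and $\phi$ gives $M\lesssim n^{-1/2}+o(M)$.
\end{proof}

The matrix $Q_y\diag(\pi)$ is invertible on $\ran Q_y$. For $z\in\ran Q_y$, let $\bar z\in\ran Q_y$ solve $Q_y\diag(\pi)\bar z=z$.

\begin{proposition}\label{prop:score}
Fix $z\in\ran Q_y$ and let $S=\{v\}$. The following hold w.o.p.
\begin{enumerate}[label=(\alph*)]
\item $(\hat Az)_v=\ip{A_v}{\Pi'z}+O(1)$.
\item $\|\Pi'z-z-E'\bar z/\beta\|\lesssim\sqrt n/\log n$, and $\Pi'z-z$ is admissible.
\item $(\hat Az)_v=\ip{zy^\top}{D(v)}+o(\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $(\hat Az)_v=\sum\lambda\phi_v\ip\phi z$, where the sum is over the outliers. Lemmas~\ref{lem:out} and~\ref{lem:inf} show that this equals $\ip{A_v}{\Pi'\Pi z}+O(1)$. Also,
\[
|\ip{A_v}{\Pi'(I-\Pi)z}|\le\|\Pi'A_v\|\,\|\Pi'-\Pi\|\,\|z\|\lesssim\log n/\sqrt n .
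\]
This proves (a).

Put $g=\bar z/\beta$. Then $\Pi^\star g=g$, $\|g\|\lesssim\sqrt n/\log n$ and $\|A^\star g-z\|\lesssim n^{1/6}$. Since $A^\star=A'-E'$,
\[
\Pi'z-z=E'g-\Pi'E'g-(I-\Pi')A'g+O(n^{1/6})\quad\text{in Euclidean norm.}
\]
By \eqref{eq:basic} and \eqref{eq:DK},
\begin{align*}
\|\Pi'E'g\|&\le\|\Pi^\star E'g\|+\|\Pi'-\Pi^\star\|\,\|E'\|\,\|g\|\lesssim\sqrt n/\log n,\\
\|(I-\Pi')A'g\|&\le\|(I-\Pi')A'\|\,\|(\Pi^\star-\Pi')g\|\lesssim\sqrt n/\log n .
\end{align*}
This gives the expansion in (b). Together with \eqref{eq:basic}, it bounds the community sums and the sum of squares as required for admissibility. The entries are bounded by Lemma~\ref{lem:inf}.

Part (c) follows from (a), (b) and the case $w=0$ of Lemma~\ref{lem:laplace}, applied conditionally on $A'$.
\end{proof}

\subsection{Success of the spectral algorithm.}

A \emph{symmetry} is a permutation of the communities that preserves $\pi$ and every $Q^\ell$.

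\begin{lemma}\label{lem:init}
Let $t_\cY<\infty$. W.o.p., $\tilde\sigma$ differs from $\psi\circ\sigma$ at $O(n/\log n)$ vertices, for a symmetry $\psi$ that is uniformly distributed given $(G,\sigma)$. Replacing $\tilde\sigma$ by $\psi\circ\sigma$ changes each $R_{ij}(v)$ by $O(1)$.
\end{lemma}

\begin{proof}
The points $X_v$ are isometric to the points $(\sqrt n\,\Pi_y\mathbf e_v)_y$. By \eqref{eq:DK}, their total squared distance from the points $(\sqrt n\,\Pi_y^\star\mathbf e_v)_y$ is $O(n/\log n)$. The latter points depend only on $\sigma_v$. For $i\ne j$, Lemma~\ref{lem:test} shows that rows $i$ and $j$ of some $Q_y$ differ. So for $u\in V_i$ and $v\in V_j$,
\[
\sqrt n\,\|\Pi_y^\star(\mathbf e_u-\mathbf e_v)\|\ge\sqrt n\,\|A_y^\star(\mathbf e_u-\mathbf e_v)\|/\|A_y^\star\|\gtrsim1 .
\]
The approximate $k$-means solution has cost $O(n/\log n)$. Therefore all but $O(n/\log n)$ vertices have their center within a third of this separation from their own ideal point. This matches clusters with communities, up to $O(n/\log n)$ errors.

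These errors involve $O(n)=o(n\log n)$ revealed pairs, so the empirical parameters are accurate to $o(1)$ under the correct naming. The minimizing namings are then exactly the compositions of the correct naming with symmetries. Finally, the entries of $\hat A_y$ are $O(\log n/n)$ by Lemma~\ref{lem:inf}, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
For each symmetry $\psi$, the pair $(G,\psi\circ\sigma)$ has the same law as $(G,\sigma)$. At the cost of a factor $k!$, we may therefore take $\psi$ to be the identity. By Lemma~\ref{lem:init} and Proposition~\ref{prop:score}, w.o.p.
\begin{equation}\label{eq:score}
R_{ij}(v)=\ip{w_{ij}}{D(v)}+\sum_{u:\,\ell_{uv}\ne0}\delta_u(\ell_{uv})+O(1),\qquad
\delta_u(\ell)=\sum_yy_\ell\,(\Pi_y'z_y-z_y)_u .
\end{equation}
Here $\delta$ is admissible and independent of the labels at $v$. For $v\in V_i$, \eqref{eq:tail} and \eqref{eq:test} give
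\[
\PR\big(R_{ij}(v)\le\beta c_{ij}+x\big)\lesssim e^{\xi x}\,n^{-t\Delta_W(i,j)}/\sqrt{\log n}+n^{-K}.
\]
For $v\in V_j$, use $-w_{ij}$ and $1-\xi$ to get the corresponding bound on $\PR(R_{ij}(v)\ge\beta c_{ij}-x)$. Taking $x=0$ and summing over pairs bounds the error.

If $\liminf t>t_\cY$, take $x=\ve'\log n$ with $\ve'$ small. A union bound shows that, with probability $1-o(1)$, $R_{ij}(u)-R_{ij}(v)\ge2\ve'\log n$ for all $u\in V_i$ and $v\in V_j$. Since $|R_{ij}(u)-R_{ij}(v)|\lesssim\|X_u-X_v\|\log n$, the separation follows.
\end{proof}

\subsection{Choice of encodings.}

\begin{proof}[Proof of Corollary~\ref{cor:csbm}]
Let $U=\ran P+\spn(\one)$. Every $Q_y$ has its range in $U$. For $x\ne-1$, the matrix $Q_{(1,-x)}$ is a nonzero multiple of $P+c\one\one^\top$, where $c=-x/(1+x)$. The determinant of this matrix on $U$ is an affine function of $c$.

This determinant is nonzero at $c=\ii$. Indeed, if $(P+\ii\one\one^\top)z=0$, then the imaginary part of $z^*(P+\ii\one\one^\top)z$ shows that $\one^\top z=0$. Then $Pz=0$, so $z\perp U$. Hence $\ran Q_{(1,-x)}=U$ for all but at most two values of $x$. Two such encodings span $\R^2$ and give the largest possible $W$, which proves (a). Affine independence of the rows means that $U=\R^k$, which proves (b).

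In (c), $U=\{z:z_1+z_2=2z_3\}$ and $\theta_3=(\theta_1+\theta_2)/2$. The expression $|(1-\xi)\theta_1+\xi\theta-\theta_1^{1-\xi}\theta^\xi|$ is convex in $\theta$ and vanishes at $\theta_1$. So $\Delta_+(1,3)\le\frac12\Delta_+(1,2)$, and every critical pair contains community $3$. For $i=1,2$, the first column of $\log(\theta_i/\theta_3)$ is $(\log(1\pm2\ve),\log(1\mp2\ve),0)$, which is not in $U$. Lemma~\ref{lem:test} gives $t_{\rm Spec}>t_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
Write $q_{ij}=(Q^\ell_{ij})_\ell\in\R^L$. Suppose that a subspace $Y\subset\R^L$ contains all the vectors $\log(q_{im}/q_{jm})$, as well as some $y$ with $Q_y$ nonsingular. Such $y$ are then dense in $Y$, so $Y$ has a basis $\cY$ consisting of them. For this family, $W$ contains every matrix whose rows lie in $Y$. In particular it contains every $\log(\theta_i/\theta_j)$, so $t_\cY=t_c$. For the first claim, let $Y$ be spanned by the given $y$ and the $k(k+1)/2-1$ vectors $\log(q_{ij}/q_{11})$ with $i\le j$ and $(i,j)\ne(1,1)$.

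For $k=2$, let $Y$ be spanned by $y=\log(q_{11}/q_{12})$ and $\log(q_{12}/q_{22})$. The function $\det Q_y$ is real-analytic in the parameters. At probability vectors $q_{22}=q_{12}\ne q_{11}$ it equals $\ip y{q_{12}}\ip y{q_{11}-q_{12}}<0$. So it vanishes only on a null set, with or without the normalization.
\end{proof}

\section{Asymptotic error in the symmetric case}\label{sec:sym}

We first find the empirical moments of the leave-out eigenvector. These determine the Laplace transform of a score up to a factor $1+o(1)$, and Fourier inversion then gives the constants. In this section $\sigma\in\{\pm1\}^n$, and
\[
A^\star=\alpha(\mu\sigma\sigma^\top+\mu'\one\one^\top),\qquad \mu'=\tfrac12\ip y{a+b}.
\]
Here $\mu>0$ and $\mu-\mu'=-\ip yb>0$. So w.o.p.\ the top eigenvalues of $A$ and $A'$ are $(\mu+o(1))\beta$, at distance $\gtrsim\log n$ from all other eigenvalues. The corresponding unit eigenvectors are within $O((\log n)^{-1/2})$ of $\pm\sigma/\sqrt n$.

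\subsection{Moments of the eigenvector and a local limit theorem.}

Let $f$ be the top eigenvector of $A'$, scaled so that $\ip f\sigma=n$, and put $\chi_u=\sigma_uf_u-1$.

\begin{lemma}\label{lem:chi}
W.o.p., $\|\chi\|_\infty\lesssim1$, and each community $V$ satisfies
\[
\alpha\sum_{u\in V}\chi_u=o(1),\qquad \alpha\sum_{u\in V}\chi_u^2=\frac{\nu}{2\mu^2}+o(1),\qquad \alpha\sum_{u\in V}|\chi_u|^3=o(1).
\]
\end{lemma}

\begin{proof}
The uniform bound follows from Lemma~\ref{lem:inf}. The eigenvalue equation is
\begin{equation}\label{eq:eig}
\lambda'f=\beta\mu\sigma+\alpha\mu'\ip\one f\one+E'f .
\end{equation}
Since $\|f-\sigma\|\lesssim\sqrt{n/\log n}$, \eqref{eq:basic} shows that $\ip{E'\sigma}f$ and $\ip{E'\one}f$ are $O(n)$. Taking the inner product of \eqref{eq:eig} with $\sigma$ gives $\lambda'=\beta\mu+O(1)$. Taking it with $\one$ gives
\begin{equation}\label{eq:one}
(\lambda'-\beta\mu')\ip\one f=\beta\mu\ip\one\sigma+\ip{E'\one}f ,
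\end{equation}
so $\ip\one f=O(n/\log n)$. Substituting these estimates into \eqref{eq:eig} yields
\[
\|f-\sigma-E'\sigma/(\beta\mu)\|\lesssim\sqrt n/\log n .
\]
The claims about second and third moments now follow from \eqref{eq:EF} and Lemma~\ref{lem:mom}.

The same expansion gives $\ip{E'\one}f=\ip{E'\one}{E'\sigma}/(\beta\mu)+o(n)$. By Lemma~\ref{lem:mom} and the symmetry of the model, $\|E'(\one+\sigma)\|^2$ and $\|E'(\one-\sigma)\|^2$ agree up to $o(n\beta)$. Hence $\ip{E'\one}{E'\sigma}=o(n\beta)$, and \eqref{eq:one} improves to $\ip\one f=o(n/\log n)$. The identities $\sum_u\chi_u=0$ and $\sum_u\sigma_u\chi_u=\ip\one f-\ip\one\sigma$ give the claim about first moments.
\end{proof}

\begin{lemma}\label{lem:llt}
Let $\chi$ be deterministic, and put $T=\sigma_v\sum_uA_{vu}\sigma_u(1+\chi_u)$. If $\chi$ satisfies the conclusions of Lemma~\ref{lem:chi}, then for each fixed $c$,
\[
\PR(T\le c)=(\Psi(c)+o(1))\frac{m_n}n,\qquad \Psi(c)=\int e^{x/2}\,\Phi\Big(\frac{c-x}s\Big)H(dx).
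\]
If instead $\chi=-\one_S$, then $\PR(T<0)+\frac12\PR(T=0)=(\Cb+o(1))m_n/n$. In both cases, $\PR(T\le x)\lesssim e^{x/2}m_n/n$ uniformly in $x$.
\end{lemma}

\begin{proof}
The last claim is \eqref{eq:tail} with $\xi=\frac12$. It shows that the measures
\[
M_n(dx)=\frac n{m_n}e^{-x/2}\,\PR(T\in dx)
\]
give uniformly bounded mass to unit intervals. We identify their limit by the usual Fourier method for local limit theorems \cite{Sto65}.

Put $\zeta=\frac12+\ii\tau$. Then $a_\ell e^{-\zeta y_\ell}+b_\ell e^{\zeta y_\ell}=2\sqrt{a_\ell b_\ell}\cos(\tau y_\ell)$. In the first case, Lemma~\ref{lem:laplace} shows that, uniformly for bounded $\tau$, the transform $\int e^{-\ii\tau x}M_n(dx)$ equals
\[
(1+o(1))\sqrt{2\pi\gamma\beta}\,\exp\Big(-\beta\sum_\ell\sqrt{a_\ell b_\ell}\,(1-\cos\tau y_\ell)+\frac{\nu\zeta^2}{2\mu^2}\sum_\ell\sqrt{a_\ell b_\ell}\,y_\ell^2\cos\tau y_\ell\Big).
\]
The first sum vanishes exactly on the discrete group $\Lambda=\{\tau:\tau y_\ell\in2\pi\mathbb Z\text{ for all }\ell\}$. Near $\tau_0\in\Lambda$ it is $(\gamma/2+o(1))(\tau-\tau_0)^2$. By Laplace's method, the transforms converge, against continuous functions of compact support, to the measure with mass $2\pi e^{s^2\zeta^2/2}$ at each $\tau\in\Lambda$. By Poisson summation, this measure is the transform of
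\[
M=H*\big(e^{-x/2}\,\mathcal N(0,s^2)(dx)\big).
\]
Thus $\int g\,dM_n\to\int g\,dM$ for Schwartz functions $g$ with compactly supported transform. By density and the uniform bound, the same holds for all Schwartz functions, so $M_n\to M$ vaguely. The measure $M$ has no atoms. Integrating $e^{x/2}\one_{x\le c}$, and using the uniform bound for the tail, gives $\Psi(c)$.

If $\chi=-\one_S$, the second term in the exponent is absent, so $M_n\to H$ vaguely. When $H$ is discrete, each $M_n$ is supported on $h\mathbb Z$, and the masses of the atoms converge. The second claim follows in either case.
\end{proof}

\subsection{The errors of the spectral estimator.}

Orient the unit top eigenvector $\phi$ of $A$ so that $\ip\phi\sigma>0$. W.o.p.\ its signs are wrong at only $O(n/\log n)$ vertices, so this is the best orientation. We claim that for each fixed $r$, uniformly over sets $S$ of size $r$,
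\begin{equation}\label{eq:joint}
\PR(\spec\text{ errs at every }v\in S)=(1+o(1))(\Cs m_n/n)^r .
\end{equation}

For $v\in S$ put $T_v=\sigma_v\ip{A_v}f$. These variables are independent given $A'$, because $f$ vanishes on $S$. Apply Lemma~\ref{lem:out} with the projector onto $f$. It first shows that $\sqrt n\|\phi_S\|\lesssim\max_S|T_u|/\log n$, and then that
\begin{equation}\label{eq:sign}
\sqrt n\,\lambda\sigma_v\phi_v=(1+o(1))T_v+O\Big(\max_{u\in S}|T_u|/\log n\Big)\quad\text{w.o.p.}
\end{equation}
W.o.p.\ we also have $\max_S|T_u|\lesssim\log n$. Fix $\ve>0$. Outside an event of probability $n^{-K}$, we obtain two implications.
\begin{itemize}
\item If $-\sqrt{\log n}\le T_v\le-\ve$ for all $v\in S$, then every vertex of $S$ is misclassified.
\item If every vertex of $S$ is misclassified, then $T_v\le C$ for all $v\in S$. Moreover, either some $T_v<-\sqrt{\log n}$, or $T_v\le\ve$ for all $v\in S$.
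\end{itemize}
By Lemmas~\ref{lem:chi} and~\ref{lem:llt}, the conditional probability of $T_v<-\sqrt{\log n}$ is $o(m_n/n)$, and that of $T_v\le C$ is $O(m_n/n)$. For large $K$, the probability in \eqref{eq:joint} divided by $(m_n/n)^r$ therefore lies between $\Psi(-\ve)^r-o(1)$ and $\Psi(\ve)^r+o(1)$. Since $\Psi$ is continuous and $\Psi(0)=\Cs$, this proves \eqref{eq:joint}.

\subsection{Comparison with the best estimator.}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
(a) The formula for $\spec$ is \eqref{eq:joint} with $r=1$. The genie's log-odds in favor of the true label of $v$ are exactly $\Gamma_v=\sigma_v(A\sigma)_v$. So $e_n=\PR(\Gamma_v<0)+\frac12\PR(\Gamma_v=0)$, and Lemma~\ref{lem:llt} applies. Pairing $x$ with $-x$ gives
\[
\Cs-\Cb=\int_{x>0}(e^{x/2}-e^{-x/2})\,\Phi(-x/s)\,H(dx)>0 .
\]
For Lebesgue measure, $\Cb=2$ and $\Cs=2\,\E e^{-sZ/2}=2e^{s^2/8}$, where $Z$ is standard normal.

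(b) By \eqref{eq:joint}, the factorial moments of the number of errors converge to those of the stated Poisson law.

To find the optimal probability, \emph{mark} $v$ if $\Gamma_v<0$, or if $\Gamma_v=0$ and an independent fair coin shows heads. Fix a set $S$ of size $r$. The pairs inside $S$ are all censored with probability $1-O(\alpha)$. Ignoring them makes the $\Gamma_v$, $v\in S$, independent and changes each by $O(1)$. By Lemma~\ref{lem:llt}, all of $S$ is marked with probability $(1+o(1))(\Cb m/n)^r$. So the number $N$ of marked vertices satisfies $\PR(N=0)\to e^{-\Cb m}$.

Let $U=\{v:\Gamma_v\le\frac12\log n\}$. Each vertex lies in $U$ with probability $O(n^{-3/4})$, and the expected number of revealed pairs inside $U$ is $O(n^2\alpha n^{-3/2})=o(1)$. Thus, with probability $1-o(1)$, the set $U$ has size $o(n)$ and contains no revealed pair. On this event, flipping a subset of $U$ lowers the log-likelihood by the sum of its $\Gamma_v$.

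The optimal estimator picks a uniformly random maximizer of the likelihood. On the event above, it fails if some $\Gamma_v<0$, and otherwise it succeeds with probability at most $2^{-|\{v:\Gamma_v=0\}|}$. This bound equals $\PR(N=0\mid G,\sigma)$. So no estimator succeeds with probability greater than $e^{-\Cb m}+o(1)$.

For the converse, use the two-step estimator of \cite{DGMS22}, which outputs the signs of $A\spec$, and break ties by the coins. With probability $1-o(1)$, $\spec$ makes at most $\sqrt{\log n}$ errors. They all lie in $U$. Indeed, take $S=\{v\}$. An error at $v$ forces $T_v\le C$ by \eqref{eq:sign}, while $\Gamma_v-T_v=o(\log n)$ w.o.p.\ by Lemma~\ref{lem:laplace}. The second step therefore labels every vertex outside $U$ correctly. A vertex in $U$ has no misclassified revealed neighbor, so it is labeled wrongly exactly when it is marked. The success probability is thus $\PR(N=0)+o(1)$.

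(c) If $m_n\to0$, then $\spec$ achieves exact recovery by (a) and Markov's inequality. Otherwise no estimator does, by Theorem~\ref{thm:gen}(a).
\end{proof}

\begin{remark}
The proof of \eqref{eq:joint} does not use $L=2$ or the normalization of $a$ and $b$. It needs only $\mu>0$ and $\mu\ne\mu'$, provided we take the eigenvector whose eigenvalue is nearest to $\mu\beta$. Hence the formula for $\err(\spec)$ and its Poisson limit also hold for the second-eigenvector estimator of \cite{AFWZ20} in the ordinary SBM with edge probabilities $\alpha a>\alpha b$. There $h=\log(a/b)$ and $s^2=2(a+b)\sqrt{ab}\,h^2/(a-b)^2$.
\end{remark}

\section{Failure of spectral algorithms}\label{sec:fail}

The embedding sees only the projection of a degree profile onto $W$. Below $t_\cY$, two communities contain profiles with the same projection. This argument extends the geometric picture of \cite{DGMS24}. The constant-factor loss has a different cause: the Gaussian term in a score cannot vanish unless the score itself does.

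\subsection{Below the spectral threshold.}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(c)]
We first show that if $x$ has positive entries and $\limsup t\eta_i(x)<1$, then with probability $1-o(1)$ some $u\in V_i$ has $D(u)=\beta x+O(1)$. Choose $\ve>0$ with $t\eta_i(x)<1-2\ve$ for large $n$, and fix $U\subset V_i$ of size $\lfloor n^{1-\ve}\rfloor$. The profiles of the vertices of $U$, counted outside $U$, are independent. By \eqref{eq:poi}, one of them equals $\lfloor\beta x\rfloor$ with probability $1-o(1)$. With probability $1-o(1)$, no vertex has more than $2/\ve$ revealed pairs into $U$. The claim follows.

Next, fix a basis of each $\ran Q_y$. Let $\mathcal F(d)$ list the numbers $\ip{zy^\top}d$, where $y\in\cY$ and $z$ runs over the chosen basis. Let $Y_v$ list the corresponding numbers $(\hat A_yz)_v/\beta$. By Proposition~\ref{prop:score}(c), w.o.p.
\[
Y_v=\mathcal F(D(v)/\beta)+o(1)\quad\text{for all }v.
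\]
Since $\|\hat A_y-A_y^\star\|\lesssim\sqrt{\log n}$, the matrix $\hat A_y/\beta$ maps $\ran A_y^\star$ onto $\ran\Pi_y$ with bounded inverse. Hence $X_v=\mathcal MY_v$ for a matrix $\mathcal M$ of bounded norm that does not depend on $v$.

Choose $i\ne j$ with $\limsup t\Delta_W(i,j)<1$. Take $x$ and $x'$ from Lemma~\ref{lem:test}, or $x=\theta_i$ and $x'=\theta_j$ if $\Delta_W(i,j)=0$. Then $\mathcal F(x)=\mathcal F(x')$. By the first paragraph, both communities contain vertices with $Y_v=\mathcal F(x)+o(1)$. This proves the first assertion.

If $\cY$ is linearly independent, then so are the matrices $zy^\top$, and $\mathcal F$ is onto. Choose finitely many small perturbations $g$ such that the vectors $\mathcal F(g)$ are the vertices of a cross-polytope centered at $0$. By continuity of $\eta_i$ and $\eta_j$, the first paragraph applies to each $x+g$ in community $i$ and to each $x'+g$ in community $j$. So $\mathcal F(x)$ lies in the convex hull of the points $Y_v$ of each community. Applying $\mathcal M$ completes the proof.
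\end{proof}

\subsection{The constant-factor loss.}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
\emph{Reduction to an excess risk.} Let $\psi$ be as in Lemma~\ref{lem:init}. Since $\|\hat A_y-A_y^\star\|\lesssim\sqrt{\log n}$, for each fixed $\ve>0$ all but $O(n/\log n)$ vertices satisfy $|R_{ij}(v)/\beta-\ip{w_{ij}}{\theta_{\psi(\sigma_v)}}|\le\ve$ for all pairs, w.o.p. By the hypothesis on the thresholds, $\hsig$ then differs from $\psi\circ\sigma$ at $O(n/\log n)$ vertices. So $\psi$ is the best renaming, and it is determined by $\hsig$ and $\sigma_{-v}$.

Thus $\psi^{-1}(\hsig_v)$ agrees w.o.p.\ with an estimator that uses only $G$, $\sigma_{-v}$ and independent randomness. The error probability of such an estimator is $e_n$ plus the expected difference between the largest posterior probability and the posterior probability of its output. This difference is nonnegative. It suffices to show that its expectation is $\gtrsim e_n$ on the event that $\psi$ is the identity, which has conditional probability at least $1/k!$.

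\emph{Profiles near the boundary.} Take the critical pair $i<j$, the point $x^\star$ and the set $\cD$ from Section~\ref{sec:imp}. Shift one coordinate by a fixed integer to obtain, for each $d\in\cD$, a profile $d'$ with $C_0\le\Gamma_{ij}(d')=O(1)$. The estimate \eqref{eq:tilt} applies to both $d$ and $d'$.

Any third community $j'$ has $\eta_{j'}(x^\star)>1/t_c$. To see this, note that $(1-\xi)\eta_i+\xi\eta_j$ has its unique minimum $\Delta_+(i,j)$ at $x^\star$. So $\max(\eta_i,\eta_j)\ge\Delta_+(i,j)$, with equality only at $x^\star$, where $\log(\theta_i/x^\star)$ and $\log(\theta_j/x^\star)$ are negative multiples of each other. The analogous statement holds for every pair. If $\eta_{j'}(x^\star)\le1/t_c$, then $x^\star$ would be the point of equality for all three pairs among $i,j,j'$. But three nonzero vectors cannot be pairwise negative multiples of each other.

Since $\Gamma_{ij'}(\beta x^\star)=\beta(\eta_{j'}(x^\star)-\eta_i(x^\star))$, third communities have posterior probability $o(1)$ at $d$ and at $d'$. By \eqref{eq:odds}, the posterior mode is $j$ at $d$ and $i$ at $d'$. In both cases it leads every other label by a positive constant.

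\emph{The noise in the score.} Let $Z$ be the sum over $u$ in \eqref{eq:score}. Condition on the labels of the pairs not containing $v$, and on $D(v)$ being $d$ or $d'$. The revealed neighbors of $v$ are then sampled uniformly without replacement from their communities. Sampling with replacement changes their law by $O(\log^2n/n)$ in total variation, and makes $Z$ a sum of independent terms. By admissibility, its mean is $O(1)$.

Put $B_\ell=\sum_yy_\ell\,\bar z_yy^\top$. By Proposition~\ref{prop:score}(b) and \eqref{eq:EF}, Lemma~\ref{lem:mom} applies to $\delta_\cdot(\ell)$ with $B=B_\ell$. So the third absolute moments of the terms sum to $o(1)$, and the variance of $Z$ tends to
\[
\sum_{m,\ell}x^\star(m,\ell)\ip{\theta_m}{B_\ell^2}.
\]
This limit is positive, because $\ip{B_\ell}{\theta_m}=w_{ij}(m,\ell)$ and $w_{ij}\ne0$. By Lyapunov's theorem, for each constant $C$, both $Z>C$ and $Z<-C$ have conditional probability bounded away from zero.

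\emph{Conclusion.} If $\ip{w_{ij}}d$ is at least the threshold, then by \eqref{eq:score} a vertex with profile $d$ prefers $i$ to $j$ with probability bounded away from zero. Otherwise $\ip{w_{ij}}{d'}$ exceeds the threshold by at most $O(1)$, and a vertex with profile $d'$ prefers $j$ to $i$ with probability bounded away from zero. In either case, the output misses the posterior mode with probability bounded away from zero. Summing over $d\in\cD$ with \eqref{eq:tilt}, and discarding exceptional events of total probability $O(n^{-K})$, we find that the excess risk is
\[
\gtrsim|\cD|\,n^{-t/t_c}\beta^{-kL/2}\gtrsim e_n .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABBS14} E.~Abbe, A.~S. Bandeira, A.~Bracher and A.~Singer. Decoding binary node labels from censored edge measurements: phase transition and efficient recovery. \emph{IEEE Trans. Netw. Sci. Eng.} 1 (2014).
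\bibitem{ABH16} E.~Abbe, A.~S. Bandeira and G.~Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory} 62 (2016).
\bibitem{AFWZ20} E.~Abbe, J.~Fan, K.~Wang and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48 (2020).
\bibitem{AS15} E.~Abbe and C.~Sandon. Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery. \emph{FOCS} (2015).
\bibitem{DGMS22} S.~Dhara, J.~Gaudio, E.~Mossel and C.~Sandon. Spectral recovery of binary censored block models. \emph{SODA} (2022). arXiv:2107.06338.
\bibitem{DGMS24} S.~Dhara, J.~Gaudio, E.~Mossel and C.~Sandon. The power of two matrices in spectral algorithms for community recovery. \emph{IEEE Trans. Inform. Theory}. arXiv:2210.05893.
\bibitem{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).
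\bibitem{GL24} J.~Gaudio and H.~Liu. Spectral recovery in the labeled SBM. arXiv:2408.13075 (2024).
\bibitem{HWX16} B.~Hajek, Y.~Wu and J.~Xu. Achieving exact cluster recovery threshold via semidefinite programming: extensions. \emph{IEEE Trans. Inform. Theory} 62 (2016).
\bibitem{KMN04} T.~Kanungo, D.~Mount, N.~Netanyahu, C.~Piatko, R.~Silverman and A.~Wu. A local search approximation algorithm for $k$-means clustering. \emph{Comput. Geom.} 28 (2004).
\bibitem{LR15} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43 (2015).
\bibitem{MNS16} E.~Mossel, J.~Neeman and A.~Sly. Consistency thresholds for the planted bisection model. \emph{Electron. J. Probab.} 21 (2016).
\bibitem{Pet75} V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Sto65} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965).
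\bibitem{YP16} S.-Y. Yun and A.~Proutiere. Optimal cluster recovery in the labeled stochastic block model. \emph{NeurIPS} (2016).
\bibitem{Zha23} A.~Y. Zhang. Fundamental limits of spectral clustering in stochastic block models. arXiv:2301.09289 (2023).
\bibitem{Zho26} Z.~Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531 (2026).
\bibitem{ZL20} Z.~Zhou and P.~Li. Rate optimal Chernoff bound and application to community detection in the stochastic block models. \emph{Electron. J. Stat.} 14 (2020).
\end{thebibliography}

\end{document}
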